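# Subcritical and Supercritical Peanut-Shaped Deformations of Localized Spots in Singularly Perturbed Reaction-Diffusion Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A localized spot of a two-component reaction-diffusion system with a large diffusivity ratio can lose stability to a peanut-shaped deformation. A formal amplitude equation with numerically computed coefficients predicts that this bifurcation is subcritical for the Schnakenberg and Brusselator models, and it has been asked whether other kinetics can make it supercritical. For spots bounded by a thin interface, we derive the cubic coefficient in closed form and prove that it determines the branching in the full PDE. For the Brusselator with $f$ near $1$, this proves subcriticality and gives explicit asymptotics for the threshold and for both normal form coefficients. For a Nagumo activator with a saturating response to its substrate, the bifurcation is supercritical on an explicit parameter range. The resulting non-radially symmetric spots are nonlinearly stable in the unit disk, modulo rotations.

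## 1. Introduction

Self-replicating spots are seen in chemical experiments [11] and in simulations of reaction-diffusion (RD) systems [15]. When the diffusivity ratio is large, a spot is described by a core problem in $\mathbb R^2$ that depends on a source strength $S$. Replication begins when $S$ passes a threshold $S_c$ at which the angular mode $m=2$ becomes unstable (cf. [10], [18]).

Wong and Ward [21] formally derived the amplitude equation
$$\dot A=c_1(S-S_c)A+c_3A^3 \tag{1.1}$$
for this instability, assuming that $|S-S_c|\gg\varepsilon^{4/3}$, where $\varepsilon$ is the spot size. They found numerically that $c_1,c_3>0$ for the Schnakenberg model, and for the Brusselator with $0.15\le f\le0.9$. They asked whether other RD systems have a supercritical bifurcation, and hence stable spots that are not radially symmetric.

A separate body of work concerns patterns with thin interfaces. Such patterns occur in the 1-D Brusselator [8], and their shape instabilities in 2-D were studied formally for another model in [9]. Symmetry-breaking bifurcations from radial layers of activator-inhibitor systems were established in [19]. For the planar liquid drop problem, in which the interface is sharp, oval solutions near the $m=2$ threshold were constructed in [17], and bifurcation in every mode $m\ge2$ was proved in [4] (see [5] for 3-D). To our knowledge, the direction of the peanut bifurcation has not been proved for any RD system of the type considered in [21].

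We study two systems in the unit disk $\Omega$, with no-flux conditions and fixed $\tau>0$. The first is the Brusselator,
$$v_t=\varepsilon^2\Delta v+\varepsilon^2E-v+fuv^2,\qquad \tau u_t=D\Delta u+\varepsilon^{-2}(v-uv^2),\tag{B}$$
for which $S=E/(2\sqrt D)$. The second couples a Nagumo activator to a substrate:
$$v_t=\varepsilon^2\Delta v+v(1-v)\big(2v-1+D^{-1/2}H(u)\big),\qquad \tau u_t=D\Delta u+E-\varepsilon^{-2}v.\tag{N}$$
Activator kinetics of this form are familiar from phase-field models [7]. We assume that $H$ is smooth, that $H'>0$, and that $(1+|u|)^jH^{(j)}(u)$ is bounded for every $j\ge0$.

Let $K=H^{-1}$ and $\gamma(R)=R^3/K'(1/R)$. Suppose that $R_c>0$ satisfies $\gamma(R_c)=12$ and $\gamma'(R_c)>0$. With derivatives evaluated at $1/R_c$, define
$$k_2=\frac{K''}{2R_cK'},\qquad k_3=\frac{K'''}{6R_c^2K'},\qquad \mathcal C=378k_3-360k_2^2-66k_2-29.\tag{1.2}$$
Below, $a$ is the relative amplitude of the $\cos2\theta$ deformation of the spot boundary.

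**Theorem 1.** *Suppose that $\mathcal C\ne0$. There are $a_0,D_0>0$ such that, for $D>D_0$ and $\varepsilon<\varepsilon_0(D)$, system (N) has a branch of radial spots and a pitchfork of steady states $E=E_\varepsilon(a)$, $|a|<a_0$, bifurcating from it. These states are non-radial for $a\neq0$, and $E_\varepsilon(0)/D\to R_c^2$ as $\varepsilon\to0$ and then $D\to\infty$. Moreover:*

1. *Near the threshold, the radial spot is asymptotically stable for $E<E_\varepsilon(0)$ and unstable for $E>E_\varepsilon(0)$.*
2. *If $\mathcal C<0$, the non-radial spots have $E<E_\varepsilon(0)$ and are unstable.*
3. *If $\mathcal C>0$, they have $E>E_\varepsilon(0)$. Their spectrum lies in $\operatorname{Re}\lambda<0$, except for a simple zero eigenvalue due to rotation. Every solution starting near such a spot converges exponentially to a rotated copy of it.*

*For $H(u)=\alpha\tanh u$, case 3 holds when $0<\alpha<\alpha_*$ and case 2 when $\alpha>\alpha_*$, where $\alpha_*\approx0.785$ is given exactly by (6.1).*

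**Theorem 2.** *For $f$ close to $1$, the Brusselator core problem has a branch of radial spots on which an $m=2$ eigenvalue crosses zero at $S=S_c(f)$. With the normalization of [21], as $f\to1^-$,*
$$S_c\sim\frac{9^{1/3}}{\sqrt2}(1-f)^{1/3},\qquad c_1\sim\frac{3^{1/3}}{\sqrt2}(1-f)^{2/3},\qquad c_3\sim\frac{29}{56}(1-f)^2.$$
*For fixed $D$ there are $a_0>0$ and $f_0<1$ such that, for $f_0<f<1$ and $\varepsilon<\varepsilon_0(f)$, system (B) has a pitchfork $E=E_\varepsilon(a)$, $|a|<a_0$, with $E_\varepsilon(0)\to2\sqrt D\,S_c$ as $\varepsilon\to0$. Its members with $a\ne0$ are non-radial, have $E<E_\varepsilon(0)$, and are unstable.*

Theorem 1 answers the question of [21]. Neither theorem needs a lower bound on the distance to the threshold. The proofs use high-order layer expansions as in [1], [3], a splitting of the linearized operator as in [2], and a reduction of the spectrum to the interface in the spirit of [13].

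The paper is organized as follows. In §2 we construct approximate spots, and in §3 we analyze the linearization about them. In §4 we obtain an exact bifurcation equation and compute its cubic term. In §5 we pass from the core problem to the unit disk. The theorems are proved in §6 and §7, and §8 lists some open problems.

## 2. Asymptotic construction of the spot solution

We first put the two models in a common form. Let $z=\eta x/\varepsilon$, $r=|z|$ and $L=\eta/\varepsilon$. For (N) we set
$$\eta=D^{-1/2},\quad p=v,\quad w=u,\quad R^2=E/D,\quad n(p)=p(1-p),\quad p_\infty=0.$$
For (B) we set $H(w)=w$, $n(p)=p^2/2$, $p_\infty=\varepsilon^2E/\sqrt{2D}$, and
$$\eta^3=4(1-f),\quad v=\sqrt{2D}\,(p+p_\infty),\quad \frac v{\sqrt D}+f\sqrt D\,u=\frac{3+\eta w/2}{\sqrt2},\quad R^2=\frac{4\sqrt2fS}{\eta}.\tag{2.1}$$
Thus (B) has $R_c^3=12$, $k_2=k_3=0$ and $\mathcal C=-29$.

With $F(p)=\frac12p^2(1-p)^2$, both steady-state problems become
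$$\Delta p-\eta^{-2}\big[F'(p+p_\infty)-p_\infty\big]+\eta^{-1}H(w)\,n(p+p_\infty)=0,\qquad \Delta w=p-\frac{R^2}{L^2}\tag{2.2}$$
in $B_L=\{r<L\}$. Writing $\mathcal Np=\frac1{2\pi}\log|\cdot|*p$, the core problem ($L=\infty$) is
$$\mathcal F(p,c)\equiv\Delta p-\eta^{-2}F'(p)+\eta^{-1}H(w)n(p)=0,\qquad w=\mathcal Np+c,\qquad \int p=\pi R^2.\tag{2.3}$$

The front $P(\xi)=(1+e^\xi)^{-1}$ solves $P''=F'(P)$. With $Q=-P'=P(1-P)$, both models satisfy
$$\int Q\,d\xi=1,\qquad \int Q^2d\xi=\int n(P)Q\,d\xi=\tfrac16.\tag{2.4}$$

### 2.1 The limiting interface problem

Let $\mathcal D=\{r<R(1+h(\theta))\}$ have boundary $\Sigma$ and curvature $\kappa$. We take $h$ to be a series in $\cos2j\theta$, $j\ge0$, whose $\cos2\theta$ coefficient is $a$. For given $(a,R)$, consider
$$H(\mathcal N1_{\mathcal D}+c)-\kappa=b\cos2\theta\ \text{ on }\Sigma,\qquad |\mathcal D|=\pi R^2.\tag{2.5}$$
The unknowns are $c$, $b$ and the remaining coefficients of $h$.

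If $X(\theta)$ parametrizes $\Sigma$ and $\nu$ is the outer normal, then
$$\mathcal N1_{\mathcal D}(X)=\frac1{8\pi}\int_\Sigma\big(\log|\tilde X-X|^2-1\big)(\tilde X-X)\cdot\tilde\nu\,d\tilde s.$$
The logarithm equals $\log\big(4\sin^2\frac{\theta-\tilde\theta}2\big)$ plus a smooth function of a divided difference of $X$. The nonlocal term is therefore a smooth map from $C^{k+1,1/2}$ to $C^{k,1/2}$, of lower order than $\kappa$.

At the circular solution, the linearization of the left side of (2.5) multiplies $\cos m\theta$, $m\ge1$, by
$$\frac{H'R^2}{2}\Big(1-\frac1m\Big)-\frac{m^2-1}R=\frac{(m-1)\big[\gamma(R)-2m(m+1)\big]}{2mR}.\tag{2.6}$$
At $R_c$ this is nonzero for $m\ge3$. The constant mode is fixed by the area and by $c$, and the mode $m=2$ is balanced by $b$.

The implicit function theorem and elliptic regularity now give a smooth solution $(h_0,c_0,b_0)$ of (2.5) for $(a,R)$ in a closed rectangle $U$ centered at $(0,R_c)$. Its linearization is invertible on smooth functions. Rotation by $\pi/2$ shows that $b_0$ is odd in $a$, and (2.6) gives
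$$\partial_ab_0(0,R)=\frac{\gamma(R)-12}{4R}.\tag{2.7}$$

### 2.2 Approximate core solutions

Let $y$ be the signed distance to $\Sigma$, positive outside, and let $\xi=y/\eta$. Near $\Sigma$, $\theta$ denotes the polar angle of the nearest point of $\Sigma$. Fix a cutoff $\zeta(y)$ that equals $1$ for $|y|\le R_c/10$ and is supported in $|y|<R_c/5$. Put
$$\Pi=\zeta P(\xi)+(1-\zeta)1_{\mathcal D},\qquad Z_Y=\eta^{-1}\zeta Q(\xi)Y(\theta),\qquad Z=Z_{\cos2\theta},\qquad B=\{r<2R_c\}.$$

**Lemma 2.1.** *For every $N$ there are $(h,c,b)=(h_0,c_0,b_0)+O(\eta)$, polynomial in $\eta$ and smooth on $U$, and a function $p$ supported in $B$, such that*
$$\mathcal F(p,c)=bZ+O(\eta^N),\qquad\int p=\pi R^2,\qquad p\sim\Pi+\sum_{j\ge1}\eta^j\big[p_j(z)\Pi+\zeta P_j(\xi,\theta)\big].$$
*The coefficients are smooth, the $P_j$ are Schwartz functions of $\xi$, and $p_1=0$ for (N). Each derivative of a remainder in $(z,a,R)$ costs at most a factor $\eta^{-1}$. The function $p$ is even in $z_1$ and $z_2$, and is radial for $a=0$. Rotation by $\pi/2$ takes $(a,b)$ to $(-a,-b)$.*

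The proof is given in Appendix A.

## 3. Linear stability analysis

In §3 and §4, $o(1)$ refers to the limit $(\eta,a,R)\to(0,0,R_c)$, with no relation among the rates. After shrinking $U$, conclusions drawn in this limit hold for all small $\eta$ on a rectangle $U$ independent of $\eta$.

The eigenvalue problem in the disk is
$$(\mathcal L-\sigma_1\Lambda)\phi+M\psi=0,\qquad \Delta\psi-\hat\tau\Lambda L^{-2}\psi=(1+\sigma_2\Lambda)\phi,\tag{3.1}$$
where
$$\mathcal L=\Delta-\eta^{-2}F''+\eta^{-1}H(w)n',\qquad M=\eta^{-1}H'(w)n,$$
with $F''$, $n$ and $n'$ evaluated at $p+p_\infty$. The growth rate $\lambda$ and the constants are as follows.

| | $\lambda$ | $\sigma_1$ | $\sigma_2$ | $\hat\tau$ |
|---|---|---|---|---|
| (N) | $\eta^2\Lambda$ | $1$ | $0$ | $\tau\eta^4$ |
| (B) | $(1-f)\Lambda$ | $\eta/4$ | $1-\tau\varepsilon^2/D$ | $\tau\eta^3/(4D)$ |

For the core problem we set $\varepsilon=0$ and hold the source strength fixed. This gives the operator
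$$T(\Lambda)(\phi,c')=\Big((\mathcal L-\sigma_1\Lambda)\phi+M\psi,\ \int\phi\Big),\qquad\psi=(1+\sigma_2\Lambda)\mathcal N\phi+c'.\tag{3.2}$$

Fix a smooth radial weight $\omega\asymp1+r^2$ with $\omega=1$ on $B$ and $|\nabla\omega|\le C\omega$. We write $\|\phi\|=\|\omega\phi\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle$ and associated Sobolev spaces $H^k_\omega$. We also use
$$\|\psi\|_*=\|\psi\|_{C^{3/4}(B)}+\sup|\psi|/\log(2+r).$$

We linearize about the functions of Lemma 2.1, with $N$ large. All estimates in this section are unaffected by a mass-preserving change of $(p,c)$ of size $O(\eta^{10})$ in $H^2_\omega\times\mathbb R$. For (N) this uses the boundedness of $H^{(j)}(w)\log^j(2+r)$, which holds because $w\sim\frac12R^2\log r$.

Let $q=-\zeta\,\partial_yp$, formed from the approximate solution, and write $dz=J\,dy\,d\theta$. We decompose
$$\phi=\varphi(\theta)q+\phi^\perp,\qquad\int\phi^\perp qJ\,dy=0\ \text{ for every }\theta,$$
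and define
$$[\phi]^2=\|\varphi\|_{H^1}^2+\eta\|\nabla\phi^\perp\|^2+\eta^{-1}\|\phi^\perp\|^2,\qquad\mathcal Q(\phi,\tilde\phi)=-\eta\langle\mathcal L\phi,\tilde\phi\rangle.$$

**Lemma 3.1.** *Let $\delta=|b|+\eta$ for (N), and $\delta=|b|+\eta^{1/2}$ for (B). Then*
$$\operatorname{Re}\mathcal Q(\phi^\perp,\phi^\perp)\ge C^{-1}[\phi^\perp]^2,\qquad|\operatorname{Im}\mathcal Q(\phi,\phi)|\le C\eta[\phi^\perp]^2,\tag{3.3}$$
$$|\mathcal Q(\varphi q,\phi^\perp)|=|\mathcal Q(\phi^\perp,\varphi q)|\le C\delta\|\varphi\|_{H^1}[\phi^\perp],\tag{3.4}$$
$$\mathcal Q(\varphi q,\varphi q)=\frac1{6R_c}\int\big(|\varphi'|^2-7|\varphi|^2\big)d\theta+o(1)\|\varphi\|_{H^1}^2.\tag{3.5}$$

*Proof.* The only non-Hermitian part of $\mathcal Q$ comes from $\nabla\omega$. It is supported outside $B$ and is $O(\eta)[\phi^\perp]^2$.

For the lower bound in (3.3), we localize with a fixed partition of unity. Away from $\Sigma$, the potential of $-\mathcal L$ exceeds $\eta^{-2}/2$. Near $\Sigma$, it equals $\eta^{-2}F''(P)+O(\eta^{-1})$. The operator $-\partial_\xi^2+F''(P)$ has the positive null function $Q$ and essential spectrum $[1,\infty)$, so it is coercive on $Q^\perp$. On each normal segment, $\phi^\perp$ is orthogonal to $Q$ up to a relative error $O(\eta)$. The partition and the Jacobian change the potential by $O(1)$. This proves (3.3).

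By Lemma 2.1, both $q-\eta^{-1}\zeta Q$ and $\partial_\theta q$ are $O((1+\xi^2)^{-1}+\eta)$. Differentiating $\mathcal F=bZ+O(\eta^N)$ in $y$ gives
$$\mathcal Lq=\kappa^2q+\zeta M\,\partial_yw-b\,\zeta\,\partial_yZ+O(1).\tag{3.6}$$
For real functions we also have the identity
$$-\int\tilde\phi\,\mathcal L(\varphi q)=\int\big(q\nabla\varphi\cdot\nabla\tilde\phi-\tilde\phi\,\nabla\varphi\cdot\nabla q-\varphi\tilde\phi\,\mathcal Lq\big).\tag{3.7}$$

For $\tilde\phi=\varphi q$, the right side of (3.7) is $\int(q^2|\nabla\varphi|^2-\varphi^2q\mathcal Lq)$. After multiplication by $\eta$, the term containing $b$ contributes only $O(|b|)$, since $\int QQ'=0$. The function $w$ converges in $C^1(B)$, so on $\Sigma$
$$\kappa^2+H'\partial_yw\to R_c^{-2}+\frac{12}{R_c^3}\cdot\frac{R_c}2=\frac7{R_c^2}.$$
With (2.4), this gives (3.5).

Now take $\tilde\phi=\phi^\perp$. The first term of (3.7) is $\iint\varphi'q\,\partial_\theta\phi^\perp J^{-1}dy\,d\theta$. Replacing $J^{-1}$ by $J/J_0^2$, where $J_0=J|_{y=0}$, costs at most $C\eta^{1/2}\|\varphi'\|_{L^2}\|\nabla\phi^\perp\|$. The differentiated orthogonality condition turns what remains into $-\iint\varphi'J_0^{-2}\phi^\perp\partial_\theta(qJ)$. This integral and the second term of (3.7) are at most $C\eta^{-1/2}\|\varphi'\|_{L^2}\|\phi^\perp\|$.

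For the third term, (3.6) gives
$$\|\mathcal Lq\|\le C\big(\eta^{-1/2}+\|M\|+|b|\eta^{-3/2}\big).$$
Here $\|M\|$ is $O(\eta^{-1/2})$ for (N) and $O(\eta^{-1})$ for (B). Multiplying these bounds by $\eta$ gives (3.4). ∎

The other terms of $T$ have simple limits, because $q$ is an approximate delta function on $\Sigma$ and $\|\phi^\perp\|\le\eta^{1/2}[\phi]$. From (2.4),
$$\begin{aligned}\eta\int q^2J\,dy&=\frac{R_c}6+o(1),\\ \int\phi&=R_c\int\varphi\,d\theta+o(\|\varphi\|_{L^2})+O(\|\phi^\perp\|),\\ \eta\langle M\psi,\phi\rangle&=\frac2{R_c^2}\int\psi|_\Sigma\,\bar\varphi\,d\theta+o(1)\|\psi\|_*[\phi].\end{aligned}\tag{3.8}$$
Also, $\mathcal N(\varphi q)$ is an average of single-layer potentials with bounded densities. Hence
$$\|\mathcal N\phi\|_*\le C[\phi],\qquad\mathcal N\phi|_\Sigma=\mathcal S\varphi+o(1)[\phi].\tag{3.9}$$
Here $\mathcal S$ is the single-layer operator of the circle $r=R_c$, which multiplies the mode $m\ge1$ by $-R_c/(2m)$.

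The operator $T$ preserves the four parity classes in $(z_1,z_2)$. Each class contains exactly one of
$$Y=\cos2\theta,\quad\sin2\theta,\quad\cos\theta,\quad\sin\theta.$$
In each class we consider the following bordered problem for $(\phi,c',\mu)$:
$$T(\Lambda)(\phi,c')=(\mu Z_Y+g,\ g_0),\qquad\langle\phi,Z_Y\rangle=s\|Z_Y\|^2.\tag{3.10}$$
The constant $c'$ and the mass condition are present only in the first class. We let $\mathcal E_Y(\Lambda)$ denote the value of $\mu$ for $(g,g_0,s)=(0,0,1)$.

**Proposition 3.2.** *Fix $\Lambda_0>0$. For $|\Lambda|\le2\Lambda_0$ and $\operatorname{Re}\Lambda\ge-\min(1,R_c^{-2})$, problem (3.10) is uniquely solvable, and*
$$[\phi]+|c'|+|\mu|\le C\Big(\sup_{[\tilde\phi]=1}\eta|\langle g,\tilde\phi\rangle|+|g_0|+|s|\Big).\tag{3.11}$$
*The function $\mathcal E_Y$ is holomorphic, and $\mathcal E_Y(\Lambda)=-\beta_m\Lambda+o(1)$ uniformly. Here $m$ is the mode number of $Y$, $\beta_m=1$ for (N), and $\beta_m=6/(mR_c^2)$ for (B).*

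*Proof.* Test (3.10) against $(6\eta/R_c)\tilde\phi$. By Lemma 3.1, (3.8) and (3.9), the resulting system differs by $o(1)$ in operator norm from a block diagonal one. The $\phi^\perp$ block is coercive. The other block acts on the mode $m\ge1$ of $\varphi$ as multiplication by
$$\frac{7-m^2-6/m}{R_c^2}-\beta_m\Lambda=-\frac{(m-1)(m-2)(m+3)}{mR_c^2}-\beta_m\Lambda.$$
For $m\ge3$ this has modulus at least $m^2/C$. The mean of $\varphi$ is determined by $g_0$, and the equation for $m=0$ then determines $c'$. The $Y$ component of $\varphi$ equals $s$, and its equation determines $\mu$. A Neumann series completes the proof. ∎

The eigenvalues in this region are the zeros of the $\mathcal E_Y$. Differentiating (3.10) in $\Lambda$ shows that a Jordan chain would force $\mathcal E_Y'=0$. A simple zero is therefore an algebraically simple eigenvalue in its class.

### 3.1 Large eigenvalues for the Nagumo model

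**Lemma 3.3.** *For (N) with $|b|\le\eta$, there is a $\Lambda_0$, independent of $\eta$, such that $T(\Lambda)$ is invertible for $\operatorname{Re}\Lambda\ge0$ and $|\Lambda|\ge\Lambda_0$.*

*Proof.* The operator is a compact perturbation of an invertible one, so it suffices to exclude null vectors. Suppose that they exist along a sequence with $|\Lambda|\to\infty$ and $(\eta,a,R)\to(0,0,R_c)$. Normalize them by $\|\psi\|_*=1$. For every $\tilde\phi$,
$$\mathcal Q(\phi,\tilde\phi)+\Lambda\eta\langle\phi,\tilde\phi\rangle=\eta\langle M\psi,\tilde\phi\rangle.\tag{3.12}$$

Taking $\tilde\phi=\phi$ and using Lemma 3.1, we obtain $[\phi]^2+|\Lambda|\eta\|\phi\|^2\le C\eta^{1/2}\|\phi\|$. Thus
$$\|\varphi\|_{L^2}\le C/|\Lambda|,\qquad[\phi]\le C|\Lambda|^{-1/2}.$$
By (3.9), $\|\psi-c'\|_*\to0$, so $c'$ stays away from zero.

Since $n(P)=Q$ and $p_1=0$, we have $\|M\psi-(H'(w)\psi)|_\Sigma\,q\|\le C\eta^{1/4}$. The choice $\tilde\phi=\phi^\perp$ therefore gives
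$$[\phi^\perp]^2+|\Lambda|\eta\|\phi^\perp\|^2\le C\eta|\Lambda|^{-1/2}[\phi^\perp]+C\eta^{5/4}\|\phi^\perp\|.$$
It follows that $\|\phi^\perp\|\le C\eta^{1/4}/|\Lambda|$.

Now $\int\phi=0$ and (3.8) imply that $\Lambda\int\varphi\,d\theta\to0$, and hence that $\Lambda\eta\langle\phi,q\rangle\to0$. With $\tilde\phi=q$, the left side of (3.12) tends to zero, while the right side is $4\pi c'/R_c^2+o(1)$. This is a contradiction. ∎

We fix this $\Lambda_0$ for (N), and take $\Lambda_0=1$ for (B).

## 4. Amplitude equation for the core problem

We now correct the approximate solution so that
$$\mathcal F(p,c)=b_\eta(a,R)\,Z,\qquad\int p=\pi R^2\tag{4.1}$$
holds exactly. The correction $\phi$ of $p$ is taken even in $z_1$ and $z_2$, with $\int\phi=\langle\phi,Z\rangle=0$.

By (3.11) and elliptic regularity, the bordered inverse at $\Lambda=0$ has norm $O(\eta^{-k})$ from $L^2_\omega$ to $H^2_\omega$. The first five derivatives of (4.1), in the unknowns and in $(a,R)$, obey a bound of the same form. The exponent $k$ does not depend on $N$.

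For $N$ large, the contraction principle gives a correction of size $O(\eta^{N-k})$. Each differentiation in $(a,R)$ loses only a fixed power of $\eta$. We fix $N$ so that the correction is $O(\eta^{10})$ in $C^4(U)$. Then
$$b_\eta=b_0+O(\eta)\quad\text{in }C^4(U).\tag{4.2}$$
By uniqueness, $b_\eta$ is odd in $a$. At $a=0$ the iteration preserves radial functions, so the solution is radial. The maximum principle shows that $p$ decays exponentially outside $B$.

Core solutions correspond to zeros of $b_\eta$. Write $b_\eta=a\,\tilde b_\eta$. By (2.7) and (4.2),
$$\partial_R\tilde b_\eta=\frac{\gamma'(R_c)}{4R_c}+o(1)>0.\tag{4.3}$$
The zero set therefore consists of the line $a=0$ and an even curve $R=R_\eta(a)$. As $\eta\to0$, this curve converges in $C^2$ to the corresponding curve $R_0(a)$ for (2.5).

From Lemma 2.1, $\partial_ap=R_cZ$ up to a relative error $o(1)$ in both $L^1$ and $L^2_\omega$. Hence $\int_Bp\,(z_1^2-z_2^2)\,dz$ increases strictly with $a$, and $p$ is non-radial for $a\ne0$. Differentiating (4.1) in $a$ at a zero of $b_\eta$, and comparing with (3.10), we get
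$$\partial_ab_\eta=s\,\mathcal E_{\cos2\theta}(0),\qquad s=R_c+o(1).\tag{4.4}$$
By Proposition 3.2 and Rouché's theorem, $\mathcal E_{\cos2\theta}$ has exactly one zero near the origin. This zero is real and simple, and it equals
$$\Lambda=\frac{1+o(1)}{\beta_2R_c}\,\partial_ab_\eta.\tag{4.5}$$

### 4.1 The cubic coefficient

It remains to solve (2.5) with $b=0$ to third order in $a$. We rescale $\mathcal D$ to have area $\pi$, and denote its curvature by $1+\hat\kappa$ and its potential by $W$. Applying $K$ to (2.5) gives
$$\hat\kappa+k_2\hat\kappa^2+k_3\hat\kappa^3=\gamma W+\text{const}+O(a^4),\qquad\gamma=12+\gamma_2a^2+O(a^4).\tag{4.6}$$
Let $C_m=\cos m\theta$. The area constraint gives
$$h=aC_2+a^2\big(-\tfrac14+h_4C_4\big)+O(a^3),$$
where the remainder has no $C_2$ component.

To third order, the polar formula for curvature reads
$$\hat\kappa=-(h+h'')+\big(h^2+2hh''+\tfrac12h'^2\big)+\big(-h^3-3h^2h''-\tfrac32hh'^2+\tfrac32h'^2h''\big).$$
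Omitting $C_6$ terms, we obtain
$$\hat\kappa=3aC_2+a^2\Big[-\tfrac94+\big(15h_4-\tfrac92\big)C_4\Big]+a^3\big(\tfrac94-15h_4\big)C_2.\tag{4.7}$$

Inside the rescaled region, expansion of the logarithmic kernel gives
$$W=\frac{r^2}4-\sum_{m\ge1}\frac{\mu_m}{2m}r^mC_m+\text{const},$$
where $\mu_m$ is the $C_m$ coefficient of $\int_1^{1+h}t^{1-m}dt$. To compute Taylor coefficients in $a$, we may truncate $h$ to a trigonometric polynomial. Shifting the contour in $\theta$ then gives $|\mu_m|\le Ce^{-m}(1-C|a|)^{-m}$. The series thus converges for $r<2$, and by analytic continuation it is valid up to the boundary.

The coefficients that we need are
$$\mu_2=a+\tfrac12(1-h_4)a^3,\qquad\mu_4=\big(h_4-\tfrac34\big)a^2.$$
On $r=1+h$, omitting constants and $C_6$ terms, we find
$$W=\tfrac14aC_2+a^2\big(\tfrac38h_4-\tfrac1{32}\big)C_4-\tfrac18a^3(1+h_4)C_2.\tag{4.8}$$

We substitute (4.7) and (4.8) into (4.6). The $a^2C_4$ terms give
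$$15h_4-\tfrac92+\tfrac92k_2=\tfrac92h_4-\tfrac38,\qquad\text{so that}\qquad h_4=\tfrac{11}{28}-\tfrac37k_2.$$
The $a^3C_2$ terms give
$$\tfrac94-15h_4+k_2(45h_4-27)+\tfrac{81}4k_3=\tfrac14\gamma_2-\tfrac32(1+h_4).$$
Eliminating $h_4$ yields $\gamma_2=\frac3{14}\mathcal C$, with $\mathcal C$ as in (1.2). Since $R_c\gamma'(R_c)=12(3+2k_2)>0$, we conclude that
$$R_0(a)=R_c\Big[1+\frac{\mathcal C}{56(3+2k_2)}\,a^2+O(a^4)\Big].\tag{4.9}$$

After shrinking $U$, $aR_\eta'(a)$ has the sign of $\mathcal C$ for $a\ne0$. On the bifurcating branch, $\partial_ab_\eta=-aR_\eta'(a)\,\partial_R\tilde b_\eta$. It follows from (4.4) that
$$\operatorname{sign}\mathcal E_{\cos2\theta}(0)=\begin{cases}\operatorname{sign}\big(R-R_\eta(0)\big)&\text{on the radial branch},\\-\operatorname{sign}\mathcal C&\text{on the non-radial branch}.\end{cases}\tag{4.10}$$

## 5. Branching behavior in the unit disk

We now fix a small $\eta$ and let $L\to\infty$. In this section $o(1)$ refers to this limit, uniformly on $U$.

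In complex notation, define
$$\mathcal N_L\phi=\int_{B_L}G_L(z,z')\phi(z')\,dz',\qquad G_L=\frac1{2\pi}\log|z-z'|+\frac1{2\pi}\log\Big|1-\frac{z\bar z'}{L^2}\Big|-\frac{|z|^2}{4\pi L^2}.$$
The Neumann problem for $w$ in (2.2) is equivalent to $w=\mathcal N_Lp+c$ together with $\int p=\pi R^2$. The kernel shows that $|\mathcal N_L\phi|\le C\|\phi\|\log(2+r)$, and that $(\mathcal N_L-\mathcal N)\phi=o(1)\|\phi\|$ on compact sets. Writing $\operatorname{av}$ for the mean over $B_L$, we also have
$$\operatorname{av}\mathcal N_L\phi=\frac{\log L}{2\pi}\int\phi+O(\|\phi\|).$$

We first put (3.1) in the form (3.2), for bounded $\Lambda$ with $\operatorname{Re}\Lambda\ge0$. Write
$$\psi=(1+\sigma_2\Lambda)\mathcal N_L\phi+\chi+c',\qquad\chi(0)=0.$$
In the variable $x=z/L$, the function $\chi$ solves the Neumann problem
$$(\Delta_x-\hat\tau\Lambda)(\chi-\operatorname{av}\chi)=\hat\tau\Lambda(1+\sigma_2\Lambda)\big(\mathcal N_L\phi-\operatorname{av}\mathcal N_L\phi\big).$$
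The right side is $O(|\Lambda|\|\phi\|)$ in $L^4(\Omega)$, so
$$|\chi|\le C|\Lambda|\,\|\phi\|\,r/L,\qquad\|M\chi\|=o(1)|\Lambda|\,\|\phi\|.\tag{5.1}$$
The integral of the equation for $\psi$ is $(1+\sigma_2\Lambda)\int\phi=-\pi\hat\tau\Lambda\operatorname{av}\psi$. We rewrite it as
$$\int\phi+\frac{\pi\hat\tau\Lambda\,\big(c'+O(\|\phi\|)\big)}{(1+\sigma_2\Lambda)\big(1+\frac12\hat\tau\Lambda\log L\big)}=0.\tag{5.2}$$
The factor multiplying $c'+O(\|\phi\|)$ has modulus at most $\min(\pi\hat\tau|\Lambda|,\,2\pi/\log L)$. For $|\Lambda|\le\Lambda_0$, the implied constant is independent of $\eta$. The first equation of (3.1), together with (5.2), defines an operator $T_L(\Lambda)$.

**Lemma 5.1.** *Let $L\to\infty$ along a sequence on which $\Lambda$ converges, $\operatorname{Re}\Lambda\ge0$, and $(p,c)$ converges in $H^2_\omega\times\mathbb R$ to a solution of (4.1). If the limiting operator $T$ is invertible, then the $T_L$ have uniformly bounded inverses, and solutions converge when the data do. The same holds for the bordered problems.*

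*Proof.* The operators have index zero. Suppose that unit vectors have images tending to zero. A weak limit solves the homogeneous core problem, and so vanishes. Hence $\phi\to0$ in $L^2_{\rm loc}$, the scalar unknowns tend to zero, and $\|M\psi\|\to0$ by dominated convergence.

Since $-\mathcal L$ is coercive outside $B$, we get $\phi\to0$ in $H^2_\omega$, a contradiction. Convergence of solutions follows by applying the uniform bound to the difference from a cut-off core solution. ∎

### 5.1 Steady states

Cut off the solutions of (4.1) radially near $r=L/2$. They then satisfy (2.2), with the added right side $b_\eta Z$, up to $o(1)$ in $L^2_\omega$. In particular, the terms containing $p_\infty=O(L^{-2})$ have norm $O(L^{-1}\log L)$. The nonlinear map and its derivatives are bounded uniformly in $L$.

Lemma 5.1 and the implicit function theorem give exact solutions with a multiplier $b_{\eta,L}(a,R)$, and with the same symmetries as before. They converge uniformly on $U$ and have bounded derivatives of every order in $(a,R)$. They therefore converge in $C^4(U)$.

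Consequently, the disk problem has a radial branch and a non-radial pitchfork $R=R_{\eta,L}(a)$, on which $aR_{\eta,L}'(a)$ has the sign of $\mathcal C$. Let $\mathcal E_{Y,L}$ be defined by (3.10) with $T_L$ in place of $T$. The derivation of (4.10) applies unchanged to $\mathcal E_{\cos2\theta,L}$, with threshold $R_{\eta,L}(0)$.

### 5.2 Bounded eigenvalues

Let $\mathcal H=\{\operatorname{Re}\Lambda\ge0,\ |\Lambda|\le\Lambda_0\}$, and let $X_\Lambda=(\phi,c')$ be the solution that defines $\mathcal E_{Y,L}(\Lambda)$. The quotient $(X_\Lambda-X_0)/\Lambda$ solves the bordered problem with $s=0$ and data
$$-\Lambda^{-1}\big[T_L(\Lambda)-T_L(0)\big]X_0.$$
By (5.1) and (5.2), these data differ from their core counterparts by $o(1)$, apart from a term in $g_0$. That term has size $O\big(\hat\tau(|c'|+\|\phi\|)\big)=O(\hat\tau\eta^{-1/2})$. Lemma 5.1 and (3.11) give, uniformly on $\mathcal H$,
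$$\frac{\mathcal E_{Y,L}(\Lambda)-\mathcal E_{Y,L}(0)}\Lambda=\frac{\mathcal E_Y(\Lambda)-\mathcal E_Y(0)}\Lambda+O(\hat\tau\eta^{-1/2})+o(1).$$

Recall that $\hat\tau=O(\eta^3)$. By Proposition 3.2 and Cauchy's estimate, the right side lies within $\beta_m/2$ of $-\beta_m$ when $\eta$ and $U$ are small and $L$ is large. Since $\mathcal E_{Y,L}(0)$ is real and small, each parity class satisfies
$$\begin{aligned}\mathcal E_{Y,L}(0)<0&\ \Longrightarrow\ \text{there is no eigenvalue in }\mathcal H,\\\mathcal E_{Y,L}(0)=0&\ \Longrightarrow\ \text{the only eigenvalue in }\mathcal H\text{ is }0,\text{ and it is simple},\\\mathcal E_{Y,L}(0)>0&\ \Longrightarrow\ \text{there is a positive eigenvalue}.\end{aligned}\tag{5.3}$$
The last line follows from the intermediate value theorem. Together with (4.10), it proves all of the instability assertions in Theorems 1 and 2.

## 6. Nagumo model

To prove stability, we must treat the other three parity classes and the eigenvalues outside $\mathcal H$.

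**Rotation.** On the non-radial branch, the angular derivative of the steady state is a null vector, so $\mathcal E_{\sin2\theta,L}(0)=0$. On the radial branch, $\mathcal E_{\sin2\theta,L}=\mathcal E_{\cos2\theta,L}$.

**Translations.** Cut off $p$ so that it is supported in $B_{L/2}$. This causes only exponentially small errors. We have
$$(\partial_{z_1}+\partial_{z_1'})G_L=-\frac1{2\pi}\operatorname{Re}\frac{z+\bar z'}{L^2-z\bar z'}-\frac{z_1}{2\pi L^2}.$$
Since $p$ is even and has mass $\pi R^2$, integration by parts gives
$$\mathcal N_L\partial_1p=\partial_1w+R^2L^{-2}z_1+O\big(L^{-4}(1+r)^2\big).$$

Differentiating the steady-state equation now shows that $\phi=-\partial_1p$ solves the bordered problem for $Y=\cos\theta$ and $\Lambda=0$, with
$$\mu=0,\qquad g=-R^2L^{-2}Mz_1+o(L^{-2}),$$
and with $s$ close to $1$. By linearity,
$$s\,\mathcal E_{\cos\theta,L}(0)=R^2L^{-2}\big(\mu_*+o(1)\big),$$
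where $\mu_*$ is the multiplier in the core problem (3.10) with $g=Mz_1$ and $s=0$. By (3.8) and the proof of Proposition 3.2, $\mu_*\to-12/R_c^2$ as $(\eta,a,R)\to(0,0,R_c)$. Hence $\mathcal E_{\cos\theta,L}(0)<0$. The class $Y=\sin\theta$ is treated in the same way.

**Eigenvalues outside $\mathcal H$.** Suppose that there are eigenvalues with $\operatorname{Re}\Lambda\ge0$ and $|\Lambda|\ge\Lambda_0$ along a sequence $L\to\infty$. Lemmas 3.3 and 5.1 force $|\Lambda|\to\infty$. Normalize the eigenfunctions by
$$\|\nabla\psi\|_{L^2}^2+\|\psi\|_{L^2(B)}^2=1.$$
Since $M$ and $\nabla M$ decay exponentially, $M\psi$ is bounded in $H^1_\omega$. The resolvent estimate for $\mathcal L$ then gives $\|\Lambda\phi-M\psi\|\le C|\Lambda|^{-1/2}$.

With $\vartheta=\hat\tau\Lambda/L^2$, the second equation of (3.1) yields
$$\Lambda\|\nabla\psi\|_{L^2}^2+\Lambda\vartheta\|\psi\|_{L^2}^2=-\int M|\psi|^2+o(1).$$
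Dividing by $\Lambda$ and taking real parts shows that $\nabla\psi\to0$. Thus $|\psi|$ tends locally to a nonzero constant. Since $\int M>0$, the right side has a negative limit.

On the other hand, Agmon's inequality on $\Omega$, rescaling and duality give $\|\psi\|_{L^2}\le C|\vartheta|^{-1/2}\|\phi\|_{L^1}$. The second term on the left is therefore $O(1/|\Lambda|)$. The first has nonnegative real part, which is a contradiction.

**Stability.** Combining these facts with (4.10) and (5.3) gives the spectral statements of Theorem 1, with $E_\varepsilon(a)=DR_{\eta,L}(a)^2$.

For nonlinear stability we use the generalized principle of linearized stability [6], [16]. It applies to a steady state on a smooth manifold of steady states whose tangent space is the kernel of the linearization. If zero is semisimple and the remaining spectrum lies in $\operatorname{Re}\lambda<0$, then the state is stable and nearby solutions converge exponentially to a point of the manifold. Here the manifold is the circle of rotated spots, or a single point for the radial spot.

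### 6.1 A saturating response

For $H(u)=\alpha\tanh u$ we have $K'(\kappa)=\alpha/(\alpha^2-\kappa^2)$, so that $\gamma(R)=\alpha R^3-R/\alpha$. On $R>1/\alpha$ this function increases from $0$ to $\infty$ with positive derivative. Hence $R_c$ exists and is unique. Direct calculation gives
$$k_2=\frac1{\alpha^2R_c^2-1},\qquad k_3=\frac{k_2(1+4k_2)}3,\qquad\mathcal C=144k_2^2+60k_2-29.$$
The condition $\gamma(R_c)=12$ becomes $12\alpha^2=\sqrt{1+k_2}\,k_2^{-3/2}$, so $k_2$ decreases with $\alpha$. It follows that $\mathcal C$ has the sign of $\alpha_*-\alpha$, where
$$\alpha_*^2=\frac{\sqrt{1+k_*}}{12\,k_*^{3/2}},\qquad k_*=\frac{\sqrt{141}-5}{24}.\tag{6.1}$$
For example, $\alpha=1/\sqrt2$ gives $R_c=2\sqrt2$, $k_2=1/3$ and $\mathcal C=7$. This completes the proof of Theorem 1. ∎

## 7. Brusselator

Here $R_c^3=12$ and $\mathcal C=-29$, so the assertions about the disk follow from §5. It remains to compute $S_c$, $c_1$ and $c_3$. From (2.1) and $R_\eta(0)\to R_c$,
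$$S_c\sim\frac{[4(1-f)]^{1/3}\,12^{2/3}}{4\sqrt2}=\frac{9^{1/3}}{\sqrt2}(1-f)^{1/3}.$$

In [21] the core solution is written as $V=v/\sqrt D=\sqrt2\,p$, with radial variable $\rho=r/\eta$. The amplitude is normalized by
$$V=V_c+A\,\Phi_c(\rho)\cos2\theta+O(A^2),\qquad\int_0^\infty\Phi_c^2\rho\,d\rho=1.$$
The coefficient $c_1$ is $d\lambda/dS$ at $S_c$. For a smooth steady branch, the third-order solvability condition that defines $c_3$ reads $S=S_c-(c_3/c_1)A^2+o(A^2)$.

By (4.3) and (4.5), with $\beta_2=3/R_c^2$, we have $d\Lambda/dR\to3/R_c$ at the threshold. Since $\lambda=(1-f)\Lambda$ and $S$ is proportional to $R^2$,
$$c_1\sim\frac{3(1-f)}{2S_c}\sim\frac{3^{1/3}}{\sqrt2}(1-f)^{2/3}.$$

Next, $\partial_ap\sim R_cZ$ and $\|Z\|^2\sim\pi R_c/(6\eta)$. Therefore
$$\lim_{a\to0}\frac{A^2}{a^2}=\frac2{\pi\eta^2}\int(\partial_ap)^2dz\sim\frac{R_c^3}{3\eta^3}=\frac1{1-f}.$$
By (4.9), the coefficient of $a^2$ in $S/S_c$ tends to $-29/84$. Hence
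$$c_3\sim\frac{29}{84}(1-f)\,S_c\,c_1\sim\frac{29}{56}(1-f)^2.$$
This completes the proof of Theorem 2. ∎

## 8. Discussion

For the spots considered here, the direction of the peanut bifurcation is decided by the single number $\mathcal C$. A linear response to the substrate gives $\mathcal C=-29$, and the Brusselator reduces to this case as $f\to1$. The limiting problem is then the liquid drop problem of [4], [17], and we claim no novelty for that case of the sharp-interface calculation. A saturating response can reverse the sign, and the spot then settles into a stable oval. Two components and an arbitrarily large diffusivity ratio are thus compatible with stable non-radial spots.

The results have three main limitations.

- The constants $f_0$ and $D_0$ are not explicit.
- For the Schnakenberg model, and for the Brusselator with $f$ away from $1$, the evidence for subcriticality remains the numerical calculation of [21].
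- For the Brusselator we examined only eigenvalues of size $O(1-f)$. This suffices for Theorem 2, but it does not prove that the radial spot is stable below $S_c$.

It would be of interest to follow the stable oval branch to large amplitude, where it may connect to the elongated domains described in [12]. Another open problem is its interaction with spot motion, which has been studied for three-component systems in [14].

## Appendix A. Construction of the approximate solution

We prove Lemma 2.1. Let $\Sigma$ and $c$ first be arbitrary, close to the circular solution and depending smoothly on finitely many parameters.

Let $\mathcal A$ be the class of functions on $\bar B$ with expansions
$$\sum_{j\ge0}\eta^j\big[p_j^-(z)\Pi+p_j^+(z)(1-\Pi)+\zeta P_j(\xi,\theta)\big].$$
Here the $p_j^\pm$ are smooth, the $P_j$ are smooth and Schwartz in $\xi$, and the $k$th derivatives of the remainder after $N$ terms are $O(\eta^{N-k})$. Let $\mathcal A_0$ consist of those members with all $p_j^+=0$ and support in $\{y\le R_c/5\}$.

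A smooth function times a layer term $\zeta P_j$ is a series of layer terms, by Taylor expansion in $y=\eta\xi$. A smooth function vanishing on $\mathcal D$, multiplied by $\Pi$, is $O(\eta^\infty)$, and the same holds on the other side of $\Sigma$. Taylor expansion also shows that $\mathcal A$ is closed under products, under $\eta\nabla$, and under composition with smooth functions. The class $\mathcal A_0$ is an ideal in $\mathcal A$.

**Step 1: $\mathcal N$ maps $\mathcal A_0$ into $\mathcal A$.** A volume, single-layer or double-layer potential with smooth density is smooth up to $\Sigma$ from each side. Extend its inner and outer restrictions $w^\mp$ across $\Sigma$ by Seeley's operator in the variable $y$ [20]. Set
$$\tilde w=w^-\Pi+w^+(1-\Pi),\qquad e=w^--w^+.$$
If $p^-$ is the volume density, then
$$\Delta\tilde w=p^-\Pi+2\nabla e\cdot\nabla\Pi+e\,\Delta\Pi+O(\eta^\infty).$$
There are three cases.

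- For a volume potential, $e=O(y^2)$. Then $\Delta\tilde w$ equals $p^-\Pi$ plus layer terms of order $1$.
- For a single layer, $e=-e_0(\theta)y+O(y^2)$. The leading term of $\eta\Delta\tilde w$ is $-\zeta e_0(\xi P)''$.
- For a double layer, $e=e_1(\theta)+O(y)$. The leading term of $\eta^2\Delta\tilde w$ is $\zeta e_1P''$.

The first case removes the bulk part of a source. We have $-\int(\xi P)''=1$, $\int P''=0$ and $\int\xi P''=1$, so the other two cases remove the zeroth and first moments of its layer part. What is left has the form $\zeta\,\partial_\xi^2\tilde P$ with $\tilde P$ Schwartz, and this is the leading term of $\Delta(\eta^2\zeta\tilde P)$.

The remaining source lies in $\eta\mathcal A_0$, and we iterate. Every function used is a multiple of $\log r$ plus $o(1)$ at infinity, so it is the potential of its own Laplacian. This proves the claim. It also shows that the leading term of $\mathcal N\Pi$ on $\Sigma$ is $\mathcal N1_{\mathcal D}$.

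**Step 2: solving with a multiplier.** Starting from $p=\Pi$, we solve
$$\eta^2\mathcal F(p,c)=\eta\,\ell(\theta)\,\zeta Q$$
order by order. The initial residual lies in $\eta\mathcal A_0$. Suppose that the current residual has leading term $\eta^j(p_j\Pi+\zeta\hat P)$, with $j\ge1$. We add $\eta^j(p_j\Pi+\zeta P_j)$ to $p$, and $\eta^{j-1}\ell_{j-1}$ to $\ell$.

By Step 1, the coupling term changes only at order $\eta^{j+1}$. The bulk residual cancels because $F''(1)=1$. With $p_j$ evaluated on $\Sigma$, the layer residual cancels if
$$\big(\partial_\xi^2-F''(P)\big)(p_jP+P_j)=\ell_{j-1}Q-p_jP-\hat P.$$
This equation has a unique Schwartz solution $P_j\perp Q$, provided that
$$\ell_{j-1}=6\int(p_jP+\hat P)Q\,d\xi.$$

For $j=1$ we have $p_1P+\hat P=-\kappa Q+H(w)n(P)$ on $\Sigma$. By (2.4), $\ell_0$ is the left side of the first equation in (2.5). Also, $p_1$ is proportional to $n(1)$, which vanishes for (N). The mass $\int p$ has an expansion in powers of $\eta$ with leading term $|\mathcal D|$. All coefficients depend smoothly on the parameters.

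**Step 3: adjusting the curve.** We substitute truncated series
$$(h,c,b)=(h_0,c_0,b_0)+\sum_{j\ge1}\eta^j\big(h^{(j)},c^{(j)},b^{(j)}\big),$$
where no $h^{(j)}$ has a $\cos2\theta$ component. We require that $\ell=b\cos2\theta$ and $\int p=\pi R^2$ at each order. At order $\eta^j$ this is the linearization of (2.5), with a right side determined by earlier terms. It is uniquely solvable by §2.1.

We truncate at a sufficiently high order, and remove the remaining mass error with a multiple of a fixed radial bump function. Every step commutes with rotations and reflections, which gives the stated symmetries. ∎

## References

[1] N. D. Alikakos, P. W. Bates, X. Chen, *Convergence of the Cahn-Hilliard equation to the Hele-Shaw model*, Arch. Rational Mech. Anal., **128**, (1994).

[2] X. Chen, *Spectrum for the Allen-Cahn, Cahn-Hilliard, and phase-field equations for generic interfaces*, Comm. PDE, **19**, (1994).

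[3] P. de Mottoni, M. Schatzman, *Geometrical evolution of developed interfaces*, Trans. AMS, **347**, (1995).

[4] F. De Regibus, M. Grossi, M. Musso, *Bifurcations in isoperimetric problems with nonlocal interactions*, arXiv:2604.19170, (2026).

[5] R. L. Frank, *Non-spherical equilibrium shapes in the liquid drop model*, J. Math. Phys., **60**, (2019).

[6] D. Henry, *Geometric theory of semilinear parabolic equations*, Lecture Notes in Math., **840**, Springer, (1981).

[7] R. Kobayashi, *Modeling and numerical simulations of dendritic crystal growth*, Physica D, **63**, (1993).

[8] T. Kolokolnikov, T. Erneux, J. Wei, *Mesa-type patterns in the one-dimensional Brusselator and their stability*, Physica D, **214**, (2006).

[9] T. Kolokolnikov, M. Tlidi, *Spot deformation and replication in the two-dimensional Belousov-Zhabotinski reaction in a water-in-oil microemulsion*, Phys. Rev. Lett., **98**, (2007).

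[10] T. Kolokolnikov, M. J. Ward, J. Wei, *Spot self-replication and dynamics for the Schnakenburg model in a two-dimensional domain*, J. Nonlinear Sci., **19**, (2009).

[11] K. J. Lee, W. D. McCormick, J. E. Pearson, H. L. Swinney, *Experimental observation of self-replicating spots in a reaction-diffusion system*, Nature, **369**, (1994).

[12] C. B. Muratov, *Theory of domain patterns in systems with long-range interactions of Coulomb type*, Phys. Rev. E, **66**, (2002).

[13] Y. Nishiura, H. Fujii, *Stability of singularly perturbed solutions to systems of reaction-diffusion equations*, SIAM J. Math. Anal., **18**, (1987).

[14] Y. Nishiura, T. Teramoto, K. I. Ueda, *Scattering of traveling spots in dissipative systems*, Chaos, **15**, (2005).

[15] J. E. Pearson, *Complex patterns in a simple system*, Science, **261**, (1993).

[16] J. Prüss, G. Simonett, R. Zacher, *On convergence of solutions to equilibria for quasilinear parabolic problems*, J. Differential Equations, **246**, (2009).

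[17] X. Ren, J. Wei, *Oval shaped droplet solutions in the saturation process of some pattern formation problems*, SIAM J. Appl. Math., **70**, (2009).

[18] I. Rozada, S. Ruuth, M. J. Ward, *The stability of localized spot patterns for the Brusselator on the sphere*, SIAM J. Appl. Dyn. Syst., **13**, (2014).

[19] K. Sakamoto, H. Suzuki, *Spherically symmetric internal layers for activator-inhibitor systems II. Stability and symmetry breaking bifurcations*, J. Differential Equations, **204**, (2004).

[20] R. T. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. AMS, **15**, (1964).

[21] T. Wong, M. J. Ward, *Weakly nonlinear analysis of peanut-shaped deformations for localized spots of singularly perturbed reaction-diffusion systems*, arXiv:2002.01453, (2020).
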